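\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\R^{n\times n}_{\rm sym}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weaklystar}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
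\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{center}
{\Large\bf A Barenblatt-Euler-Bernoulli theory for\\ thin beams and rods derived from\\ nonlinear models of cohesive fracture\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We determine the $\Gamma$-limit in the bending regime of a thin nonlinearly elastic rod, in any dimension, whose cracks carry an energy given by a bounded concave function of their opening. We impose no bound on the deformation or its gradient, no restriction on the cracks and no regularization. The limit depends on the ratio of the cohesive length to the thickness. If this ratio tends to zero, we recover the Griffith-Euler-Bernoulli functional that Schmidt derived for planar brittle beams. For a law which is not itself of Griffith type this happens in no other case. If the two lengths are comparable and the cohesive strength is finite, the limit consists of an elastic-perfectly plastic bending energy, which is explicit for planar beams, an energy for hinges which depends on their angle, and a fixed cost for each complete crack.
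\end{abstract}

\tableofcontents

\section{Introduction}

A slender body that is bent far enough may snap, or it may yield and form a hinge. Variational fracture mechanics \cite{FM} describes failure as a competition between a bulk energy and a surface energy. In Griffith's model the surface energy is proportional to the area of the crack. In the cohesive models of Dugdale and Barenblatt \cite{Dugdale,Barenblatt} its density is a concave function of the crack opening, which reaches the Griffith value only for openings that are large compared with a material length. In a thin body this length has to be compared with the thickness.

Bending theories for elastic plates and rods were derived from nonlinear elasticity by Friesecke, James and M\"uller \cite{FJM} and by Mora and M\"uller \cite{MM}. Schmidt \cite{Schmidt} included brittle fracture for a planar strip of thickness $h$. He considered the energy $\int W(\nabla v)+\beta h^2\mathcal H^1(J_v)$ under the constraints $\|v\|_{L^\infty},\|\nabla v\|_{L^\infty}\le M$ and proved that, after division by $h^3$, it $\Gamma$-converges to
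\begin{equation}\label{eq:GEB}
 \frac{\alpha}{24}\int_0^L\kappa^2\,dt+\beta\,\#(J_y\cup J_{y'}).
\end{equation}
Here $y$ is the deformed midline and $\kappa$ its curvature. In this functional a kink of any angle costs as much as a complete crack. The proof rests on the planar piecewise rigidity theorem of \cite{FS}, which requires a bound on the length of the crack.

Subsequent work treats brittle beams in linearized elasticity \cite{GG}, and rods and plates with voids under a geometric condition or a curvature regularization \cite{SS,FKZrod,FKZplate}. Schmidt and Zeman \cite{SZ} derived a theory of brittle nanowires from an atomistic model, in which kinks are priced by a cell formula. Closest to our subject is the work of Percivale and Tomarelli \cite{PT}, who obtained an elastic-plastic beam from linear elasticity with small cracks, under Kirchhoff's kinematic restriction. Elastoplastic rods are derived from finite plasticity in \cite{NR}. In the bulk, energies depending on the crack opening are linearized in \cite{FMZ} with the help of second gradients. We know of no derivation of a bending theory from a geometrically nonlinear continuum model of cohesive fracture.

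In this article we consider a rod $\Omega_h=(0,L)\times hS\subset\R^n$ with energy
\begin{equation}\label{eq:Eh}
 E^h(v)=\int_{\Omega_h}W(\nabla v)\,dx+h^2\int_{J_v}g\Big(\frac{|[v]|}{\delta_h}\Big)\,d\HH ,
\end{equation}
where $g$ is any bounded concave cohesive law and $\delta_h\to0$ is the cohesive length. Theorem \ref{thm:main} identifies the $\Gamma$-limit of $h^{-n-1}E^h$ in every dimension and for every limiting ratio $\delta_h/h$, apart from one degenerate case in which kinks cost nothing. Griffith's model is the case of a constant $g$, and the constraints involving $M$ are not needed. The functional \eqref{eq:GEB} turns out to be the limit for every $g$ if $\delta_h\ll h$, and this range is sharp (Corollary \ref{cor:Griffith}). For $\delta_h\sim h$ a different theory appears. Microcracks produce a yield moment, the tangent of the midline is only of bounded variation, and small kinks are cheaper than cracks. For planar beams we obtain the classical elastic-perfectly plastic relation between moment and curvature (Corollary \ref{cor:planar}).

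The proof has to deal with three difficulties.

1.\ The energy controls neither the area of the cracks nor their total opening. We truncate the deformation on a set whose volume is superlinearly small in the energy, and then apply a rigidity estimate in $L^1$.

2.\ The strain is small only in $L^1$. Thin layers can therefore rotate by a finite angle at an energy of leading order, and Taylor expansion does not show that this gives no advantage. We use a nonlinear convex lower bound which is exact on the matrices $a\odot b$, and the fact that concentrations only see these matrices. The latter principle goes back to De Philippis and Rindler \cite{DPR}. For purely concentrating sequences it is the content of the Vanishing Mass Theorem of Gennaioli and Rindler \cite{GR}. We need a variant with a non-concentrating part, which we prove in Proposition \ref{prop:conc}.

3.\ If $g$ has infinite slope at $0$, elastic strain cannot be exchanged for microcracks, and a hinge may be spread over a length much larger than $h$. We split it into finitely many pieces of length $O(h)$ and a remainder which hardly rotates.

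\begin{notation}
We write $x=(x_1,x')$ and regard $x'$ also as the vector $(0,x')\in\R^n$. The matrix with first column $a$ and remaining columns $X$ is $(a\mid X)$. We denote by $|X|$ the Frobenius norm, by $|X|_{\rm op}$ the operator norm and by $|X|_*$ its dual, the sum of the singular values. Thus $|a\otimes b|_*=|a||b|$ and $|\sym X|_*\le|X|_*$. We set $a\odot b=\sym(a\otimes b)$ and $\dd(X)=\dist(X,\SO(n))$. A rigid motion is a map $x\mapsto Rx+c$ with $R\in\SO(n)$. Integrable functions are identified with measures. For a measure $\mu$ we write $\mu(\varphi)=\int\varphi\,d\mu$, and $F(\mu)=F(\frac{d\mu}{d|\mu|})|\mu|$ if $F$ is positively $1$-homogeneous. In Sections \ref{sec:compact} and \ref{sec:Gamma} there is a parameter $\tau$. Constants $C$ are independent of $h$ and $\tau$, while constants $C_\tau$ may depend on $\tau$. Subsequences are not relabeled.
\end{notation}

\section{Main results}\label{sec:main}

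Let $n\ge2$ and $L>0$, and let $S\subset\R^{n-1}$ be a bounded connected Lipschitz domain with $|S|=1$. We consider \eqref{eq:Eh} for $v\in SBV(\Omega_h;\R^n)$ under the following assumptions.
\begin{itemize}
\item[(i)] $W:\R^{n\times n}\to[0,\infty]$ is Borel measurable, and $C^2$ near $\SO(n)$.
\item[(ii)] $W(RX)=W(X)$ for $R\in\SO(n)$, $W(\Id)=0$, and $W\ge c\dd^2$ for some $c>0$.
\item[(iii)] $g:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, with $g(0)=0$ and $\beta:=\sup g\in(0,\infty)$. It may be discontinuous at $0$.
\item[(iv)] $\delta_h\to0$ and $\delta_h/h\to\delta\in[0,\infty]$ as $h\to0$.
\end{itemize}
The Hessian $\Q$ of $W$ at $\Id$ depends only on the symmetric part of its argument and is positive definite on $\Sym$. On $\Omega=(0,L)\times S$ we set
\[
 y(x)=v(x_1,hx'),\qquad\nabla_hy=(\partial_1y\mid h^{-1}\nabla'y),\qquad I^h(y)=h^{-n-1}E^h(v).
\]

Measured in units of the thickness, the cohesive law is $g_h(s)=g(hs/\delta_h)$. It converges pointwise to the function $g_0$ given by $g_0(0)=0$ and, for $s>0$,
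\[
 g_0(s)=\begin{cases}\beta&\text{if }\delta=0,\\ g(s/\delta)&\text{if }0<\delta<\infty,\\ g(0+)&\text{if }\delta=\infty.\end{cases}
\]
We assume throughout that $g_0\not\equiv0$. The \emph{cohesive strength} is
\[
 \sigma=\lim_{s\searrow0}g_0(s)/s\in(0,\infty].
\]

We first define the bending energy. For a skew symmetric matrix $A$ let $\mathcal G(A)$ be the set of fields $G(x')=(Ax'+a\e_1\mid\nabla'\phi(x'))$ with $a\in\R$ and $\phi\in C^\infty(\overline S;\R^n)$. For $0<\tau<\infty$ set
\[
 V_\tau(X)=\min_{e\in\Sym}\Big\{\tfrac12\Q(e)+\tau|\sym X-e|_*\Big\},\qquad V_\infty=\tfrac12\Q ,
\]
and define the convex functions
\[
 f_\tau(A)=\inf_{G\in\mathcal G(A)}\int_SV_\tau(G)\,dx',\qquad f=f_\sigma .
\]
The function $f_\infty$ is the usual elastic energy of bending and torsion, cf.\ \cite{MM}. If $\sigma<\infty$, we let $f^\infty(A)=\lim_{t\to\infty}f(tA)/t$. If $\sigma=\infty$, we let $f^\infty(A)=\infty$ for $A\ne0$.

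Next we define the energy of a hinge. A \emph{transition with rotation} $R\in\SO(n)$ is a map $w:\R\times S\to\R^n$, of class $SBV$ on bounded subcylinders, such that $\nabla w\in\SO(n)$ a.e.\ and, for some $T>0$ and $b\in\R^n$,
\[
 w(x)=x\quad\text{for }x_1<-T,\qquad w(x)=Rx+b\quad\text{for }x_1>T.
\]
We set
\[
 \psi_0(R)=\inf\Big\{\int_{J_w}g_0(|[w]|)\,d\HH: w\text{ is a transition with rotation }R\Big\}
\]
and denote by $\psi$ the lower semicontinuous envelope of $\psi_0$ on $\SO(n)$. Concatenating two transitions, and testing with a straight cut, we see that
\begin{equation}\label{eq:psi}
 \psi_0(R_1R_2)\le\psi_0(R_1)+\psi_0(R_2),\qquad\psi_0(R)\le\int_Sg_0(|Rx'-x'|)\,dx'\le\beta .
\end{equation}

Let $\mathcal A$ be the set of pairs $(y,R)$ such that $y:(0,L)\to\R^n$ is Lipschitz continuous apart from finitely many jumps, $R\in BV((0,L);\SO(n))$, and $y'=R\e_1$ a.e. We regard $y$ and $R$ also as functions on $\Omega$, and write $R'$ and $D^cR$ for the absolutely continuous and the Cantor part of $DR$. For $(y,R)\in\mathcal A$ let
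\begin{align*}
 I^0(y,R)={}&\int_0^Lf(R^TR')\,dt+\int_0^Lf^\infty\Big(R^T\frac{dD^cR}{d|D^cR|}\Big)\,d|D^cR|\\
 &+\sum_{t\in J_R\setminus J_y}\psi\big(R(t-)^TR(t+)\big)+\beta\,\#J_y .
\end{align*}
For all other pairs of measurable maps on $\Omega$ let $I^0(y,R)=\infty$.

\begin{theorem}[Gamma-convergence]\label{thm:main}
The functionals $I^h$ $\Gamma$-converge to $I^0$ in the following sense.
\begin{itemize}
\item[(i)] If $y^h\in SBV(\Omega;\R^n)$ satisfy $y^h\to y$ and $\nabla_hy^h\to R$ in measure, then
\[
 \liminf_{h\to0}I^h(y^h)\ge I^0(y,R).
\]
\item[(ii)] If $I^0(y,R)<\infty$, there are $y^h\in SBV(\Omega;\R^n)$ with $y^h\to y$ in $L^1$, $\nabla_hy^h\to R$ in $L^2$ and
\[
 \lim_{h\to0}I^h(y^h)=I^0(y,R).
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compact}
Suppose that $I^h(y^h)\le C$ for a sequence $h\to0$. Then, along a subsequence, $\nabla_hy^h\to R$ in $L^2(\Omega)$ for some $R\in BV((0,L);\SO(n))$. If moreover $\sup_h|\{|y^h|>K\}|\to0$ as $K\to\infty$, then along a further subsequence $y^h\to y$ in measure, and $(y,R)\in\mathcal A$.
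\end{theorem}

The first consequence describes exactly when a cohesive rod behaves like a brittle one.

\begin{corollary}[Range of validity of the Griffith limit]\label{cor:Griffith}
If $\delta=0$, then for all $(y,R)\in\mathcal A$ with $D^cR=0$
\[
 I^0(y,R)=\int_0^Lf_\infty(R^TR')\,dt+\beta\,\#(J_y\cup J_R),
\]
and $I^0=\infty$ otherwise. If $\delta>0$ and $g(0+)<\beta$, then $\psi(R)<\beta$ for all $R$ near $\Id$, and so $I^0$ is not of this form.
\end{corollary}

For planar beams $R=(y'\mid(y')^\perp)$ is determined by $y$. Thus $I^0$ is a functional of $y$ alone, and $I^h$ $\Gamma$-converges to it in $L^1$.

\begin{corollary}[Planar beams]\label{cor:planar}
Let $n=2$, $S=(-\frac12,\frac12)$ and $\alpha=\min_{\gamma\in\R^2}\Q(\e_1\mid\gamma)$. For $A=\kappa(\e_2\otimes\e_1-\e_1\otimes\e_2)$ one has
\[
 f(A)=\begin{cases}\dfrac{\alpha}{24}\kappa^2&\text{if }|\kappa|\le\dfrac{2\sigma}{\alpha},\\[3mm]
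 \dfrac{\sigma}{4}|\kappa|-\dfrac{\sigma^2}{2\alpha}+\dfrac{\sigma^3}{3\alpha^2|\kappa|}&\text{if }|\kappa|>\dfrac{2\sigma}{\alpha}.\end{cases}
\]
In particular, $I^0$ is the functional \eqref{eq:GEB} if $\delta=0$.
\end{corollary}

\begin{corollary}[Almost minimizers]\label{cor:min}
Let $F:[0,L]\times\R^n\to\R$ be continuous with $c|p|-C\le F(t,p)\le C(1+|p|)$ for some $c>0$. Along a subsequence, almost minimizers $y^h$ of $I^h(y)+\int_\Omega F(x_1,y)\,dx$ satisfy $(y^h,\nabla_hy^h)\to(y,R)$ in measure, where $(y,R)$ minimizes $I^0(y,R)+\int_0^LF(t,y)\,dt$.
\end{corollary}

\begin{rem}
\begin{enumerate}
\item The choice $n=2$ and $g=\beta$ on $(0,\infty)$ gives the main theorem of \cite{Schmidt} without its two $L^\infty$ constraints.
\item Beyond the yield curvature $\kappa_{\rm y}=2\sigma/\alpha$, Corollary \ref{cor:planar} gives the bending moment $\frac\sigma4(1-\frac{\kappa_{\rm y}^2}{3\kappa^2})$. This is the classical law for an elastic-perfectly plastic rectangular section with yield stress $\sigma$.
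\item The excluded case $g_0\equiv0$ means that $\delta=\infty$ and $g(0+)=0$. A straight cut then produces any kink at cost $o(1)$. Hence every polygon is a limit of deformations with vanishing energy, and no bending stiffness is left.
\item As in \cite{Schmidt}, interpenetration is not penalized. We do not compute $\psi$ in closed form for general $g$.
\end{enumerate}
\end{rem}

\section{Preliminaries: rigidity and truncation in $SBV$}\label{sec:prelim}

We use the standard theory of $BV$ and $SBV$ functions as in \cite{AFP}. We write $Eu=\sym Du$, and $BD$ for the space of integrable $u$ such that $Eu$ is a finite measure. In this section $U\subset\R^n$ is a bounded connected Lipschitz domain, on which constants may depend. We put $\Lambda=\{a\odot b:a,b\in\R^n\}$. The next three theorems collect the known results that we need.

\begin{theorem}[{\cite[Theorem 3.1 and Proposition A.1]{FJM}}]\label{thm:FJM}
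For $v\in W^{1,2}(U;\R^n)$ there is $R\in\SO(n)$ with $\|\nabla v-R\|_{L^2}\le C\|\dd(\nabla v)\|_{L^2}$. For $v\in W^{1,1}(U;\R^n)$ and $t>0$ there is $\bar v$ with $\|\nabla\bar v\|_{L^\infty}\le Ct$ and $\|\nabla\bar v-\nabla v\|_{L^1}\le C\int_{\{|\nabla v|>t\}}|\nabla v|$.
\end{theorem}

\begin{theorem}\label{thm:BD}
\begin{itemize}
\item[(i)] {\rm\cite{Temam}} $BD(U)$ embeds compactly into $L^1$. For $u\in BD(U)$ there are a skew matrix $A$ and $b\in\R^n$ with $\|u-Ax-b\|_{L^1}\le C|Eu|(U)$.
\item[(ii)] {\rm\cite{ACDM}} Every $u\in BD(U)$ is differentiable in the $L^1$ sense at a.e.\ point, and $\sym\nabla u$ is the Lebesgue density of $Eu$.
\item[(iii)] {\rm\cite{DPR}} The singular part of $Eu$ satisfies $dE^su/d|E^su|\in\Lambda$ at $|E^su|$-a.e.\ point.
\item[(iv)] {\rm\cite{Stein}} Let $\Pi$ be a linear map on $\Sym$ which vanishes nowhere on $\Lambda\setminus\{0\}$. Then $\nabla v=\mathcal T(\Pi Ev)$ for $v\in C_c^\infty(\R^n;\R^n)$, where $\mathcal T$ is a Fourier multiplier with smooth $0$-homogeneous symbol. Such an operator is bounded on $L^2$ and of weak type $(1,1)$, and its kernel has gradient bounded by $C|x|^{-n-1}$ for $x\neq0$.
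\end{itemize}
\end{theorem}

The symbol in (iv) is obtained from the left pseudoinverse of the injective map $a\mapsto\Pi(a\odot\xi)$.

\begin{theorem}[\cite{CGP}]\label{thm:CGP}
If $w\in SBV(U;\R^n)$, $\HH(J_w)<\infty$ and $\nabla w\in\SO(n)$ a.e., then there is a Caccioppoli partition of $U$ on each piece of which $w$ is a rigid motion. Its interfaces lie in $J_w$ up to an $\HH$-null set.
\end{theorem}

Our first lemma is a simple consequence of these results.

\begin{lemma}\label{lem:rig}
Let $w\in SBV(U;\R^n)$ and $\int_U\dd(\nabla w)+|D^sw|(U)\le\eps$ with $0<\eps\le1$. Then there is a rigid motion $r$, with gradient $R$, such that
\[
 \|w-r\|_{L^1}+\big|E\big(R^T(w-r)\big)\big|(U)\le C\eps,\qquad\|\nabla w-R\|_{L^1}\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Mollification with a partition of unity gives a smooth map at distance at most $C\eps$ from $w$ in the $BV$ norm. We apply the second part of Theorem \ref{thm:FJM} to it with $t=2\sqrt n$, noting that $|X|\le2\dd(X)$ for $|X|\ge t$. This changes the map by at most $C\eps$ in $W^{1,1}$, after adding a constant. We may therefore assume that $w$ is Lipschitz with $|\nabla w|\le C$.

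Then $\int\dd^2(\nabla w)\le C\eps$, and so $\|\nabla w-R_1\|_{L^2}^2\le C\eps$ for some $R_1\in\SO(n)$. For all $X$ and all $R\in\SO(n)$ one has $|\sym(R^TX)-\Id|\le\dd(X)+2|X-R|^2$. Hence $\|E(R^Tw-x)\|_{L^1}\le C\eps$ whenever $|R-R_1|\le C\sqrt\eps$. By Theorem \ref{thm:BD}(i), $\|R_1^Tw-x-Ax-b\|_{L^1}\le C\eps$ with $A$ skew. Comparison with Poincar\'e's inequality shows that $|A|\le C\sqrt\eps$. Now take $r(x)=R_1\exp(A)x+R_1b$.
\end{proof}

\begin{lemma}\label{lem:trunc}
For $\lambda\in(0,1]$ there are $\eps_\lambda,C_\lambda>0$ with the following property. Let $0<\eps\le\eps_\lambda$ and let $w\in SBV(U;\R^n)$ satisfy
\[
 \int_U\dd(\nabla w)\,dx+\int_{J_w}\min\{|[w]|,1\}\,d\HH\le\eps .
\]
Then there are $\tilde w\in SBV(U;\R^n)$, a rigid motion $\tilde r$ and a set $Y$ with $|Y|\le C_\lambda\eps^{n/(n-1)}$ such that $\tilde w=w$ and $\nabla\tilde w=\nabla w$ a.e.\ outside $Y$, and
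\[
 |\tilde w-\tilde r|\le\lambda,\qquad|[\tilde w]|\le\min\{|[w]|,2\lambda\},\qquad\dd(\nabla\tilde w)\le\dd(\nabla w)+C\mathbf 1_Y .
\]
\end{lemma}

\begin{proof}
After a translation, each component of $w$ has median $0$. Let $w^K$ be the componentwise truncation of $w$ at $\pm K$, where $K=\eps^{-1/2}$. Then $|Dw^K|(U)\le C+CK\eps\le C$, and Poincar\'e's inequality gives $|\{w^K\ne w\}|\le C/K$. It follows that $\int\dd(\nabla w^K)+|D^sw^K|(U)\le C\sqrt\eps$. By Lemma \ref{lem:rig} there is a rigid motion $\tilde r$ such that $\mathrm v(t):=|\{|w-\tilde r|>t\}|$ satisfies $\mathrm v(t)\le C\sqrt\eps/t$ for $t\le1$.

Let $\lambda/4\le s<t\le\lambda$. If $\eps_\lambda$ is small, the function $\min\{(|w-\tilde r|-s)_+,t-s\}$ vanishes on at least half of $U$. The Sobolev-Poincar\'e inequality gives
\begin{equation}\label{eq:DG}
 (t-s)\,\mathrm v(t)^{(n-1)/n}\le C(\mathrm v(s)+\eps).
\end{equation}
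Suppose that $\mathrm v(\lambda/2)>\eps$, and let $t_k=\lambda/2-2^{-k-2}\lambda$. Then $\mathrm v(t_{k+1})\le C_\lambda4^k\mathrm v(t_k)^{n/(n-1)}$. Since $\mathrm v(t_0)$ is small, De Giorgi's iteration gives $\mathrm v(t_k)\to0$, a contradiction. Thus $\mathrm v(\lambda/2)\le\eps$, and \eqref{eq:DG} yields $\mathrm v(\lambda)\le C_\lambda\eps^{n/(n-1)}$.

We set $Y=\{|w-\tilde r|>\lambda\}$ and $\tilde w=\tilde r+\pi(w-\tilde r)$, where $\pi$ is the nearest point projection onto the closed ball of radius $\lambda$. The remaining assertions hold because $\pi$ is $1$-Lipschitz.
\end{proof}

The last lemma realizes a given strain by microcracks. It is a version of Alberti's theorem \cite{Alberti} with the sharp constant, and the construction is familiar from the theory of structured deformations \cite{CF}.

\begin{lemma}\label{lem:saw}
Let $P\in L^1(U;\R^{n\times n})$ and $\eta>0$. There is $z\in SBV(\R^n;\R^n)$, vanishing outside $U$, with $\nabla z=P$ in $U$, $|z|\le\eta$ and $|D^sz|(\R^n)\le\int_U|P|_*+\eta$.
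\end{lemma}

\begin{proof}
First let $P$ be constant on a cube and zero elsewhere. Let $\sum_ls_l\,a_l\otimes b_l$ be the singular value decomposition of its value. On the cube set $z=j^{-1}\sum_ls_l\{j\,b_l\cdot x\}a_l$, where $\{\cdot\}$ is the fractional part. This map has the required properties if $j$ is large. A general $P$ is the sum of a series of such fields $P_i$ with $\sum_i\int|P_i|_*\le\int|P|_*+\eta/2$. We add the corresponding maps, chosen with summable errors. The series converges in the $BV$ norm, so its sum is in $SBV$.
\end{proof}

\section{Local modification and compactness}\label{sec:compact}

We begin with some consequences of concavity. The functions $g_h$ and $g_0$ are countably subadditive, and $g_h\le Cg_0$ for small $h$. If $\sigma<\infty$, then $0<\delta<\infty$ and $g_h/g_0\to1$ uniformly on $(0,\infty)$. In all cases, for each finite $\tau>0$,
\begin{equation}\label{eq:g1}
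 g_h(s)\ge(1-o(1))\min\{\tau s,g_0(s)\}\quad\text{uniformly in }s .
\end{equation}
For $0<\tau<\sigma$ choose $s_\tau\in(0,1]$ with $g_0(s_\tau)>\tau s_\tau$. Then, for small $h$,
\begin{equation}\label{eq:g2}
 \min\{g_0(s),g_h(s)\}\ge\tau\min\{s,s_\tau\}\quad\text{for all }s .
\end{equation}
In particular $g_h(s)\ge c\min\{s,1\}$ with a fixed $c>0$.

Let now $I^h(y^h)\le C$. The map $w(x)=w^h(x)=h^{-1}y^h(hx_1,x')$ is defined on $(0,L/h)\times S$, and $I^h(y^h)$ is the total mass of the measure
\[
 m^h=h^{-1}W(\nabla w)\,\LL^n+g_h(|[w]|)\,\HH\lfloor J_w .
\]
Passing to a subsequence, we assume that the images of $m^h$ under $x\mapsto hx_1$ converge weakly* to a measure $m$ on $[0,L]$. We call $t\in(0,L)$ \emph{regular} if $m(\{t\})=0$.

\subsection{Approximation on good cells}

Fix $\tau\in(0,\sigma)$. A \emph{cell} is a subset of $(0,L/h)\times S$ of the form
\[
 Z_k=(k,k+1)\times S\qquad\text{or}\qquad U_k=(k-1,k+1)\times S,\qquad k\in\mathbb Z .
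\]
For a cell $Z$ we set
\[
 \eps(Z)=h+m^h(Z),\qquad\gamma(Z)=\tau h+\eps(Z)/\tau\le C_\tau\eps(Z).
\]
We abbreviate $\eps_k=\eps(U_k)$ and $\gamma_k=\gamma(U_k)$. Then $\sum_k\eps_k\le C$, and
\begin{equation}\label{eq:cellenergy}
 \int_Z\dd^2(\nabla w)\le Ch\,\eps(Z)\le C\eps(Z)^2,\qquad\int_{J_w\cap Z}\min\{|[w]|,1\}\,d\HH\le C\eps(Z).
\end{equation}
We call $Z$ \emph{good} if $\eps(Z)\le\eps_*$, where $\eps_*=\eps_*(\tau)>0$ is small enough for the estimates below. At most $C_\tau$ cells are not good.

On a good cell, Lemma \ref{lem:trunc} with $\lambda=s_\tau/2$ gives a map $\tilde w_Z$ and a set $Y_Z$. By \eqref{eq:g2},
\begin{equation}\label{eq:Y}
 |Y_Z|\le C_\tau\eps(Z)^{n/(n-1)}\le\eps(Z)/\tau,\qquad\tau|[\tilde w_Z]|\le g_h(|[w]|).
\end{equation}
As $\sqrt{h\eps(Z)}\le\gamma(Z)$, we obtain $\int_Z\dd(\nabla\tilde w_Z)+|D^s\tilde w_Z|(Z)\le C\gamma(Z)$. Lemma \ref{lem:rig} now provides a rigid motion $r_Z$, with gradient $R_Z$, such that
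\begin{gather}
 \|\tilde w_Z-r_Z\|_{L^1(Z)}+\big|E\big(R_Z^T(\tilde w_Z-r_Z)\big)\big|(Z)\le C\gamma(Z),\label{eq:rZ}\\
 \|\tilde w_Z-r_Z\|_{L^\infty(Z)}\le C,\qquad\|\nabla w-R_Z\|_{L^1(Z)}\le C_\tau\sqrt{\eps(Z)} .\label{eq:rZ2}
\end{gather}
For $Z=Z_k$ we write $\tilde w_k$, $Y_k$, $r_k$ and $R_k$.

\begin{lemma}\label{lem:overlap}
Let $U_k$ be good and $i\in\{k-1,k\}$. Then
\[
 \|\tilde w_{U_k}-\tilde w_i\|_{L^1(Z_i)}\le C_\tau\eps_k^{n/(n-1)},\qquad\|r_{U_k}-r_i\|_{L^\infty(U_k)}+|R_{U_k}-R_i|\le C\gamma_k .
\]
\end{lemma}

\begin{proof}
The cell $Z_i$ is good, and the two modifications agree on $Z_i\setminus(Y_{U_k}\cup Y_i)$, which has positive measure. By \eqref{eq:rZ2}, $|r_{U_k}-r_i|\le C$ at some point of $Z_i$, and hence on all of $Z_i$. So $|\tilde w_{U_k}-\tilde w_i|\le C\mathbf 1_{Y_{U_k}\cup Y_i}$, and the first estimate follows from \eqref{eq:Y}. Together with \eqref{eq:Y} and \eqref{eq:rZ} this also gives $\|r_{U_k}-r_i\|_{L^1(Z_i)}\le C\gamma_k$. All norms on affine maps are equivalent, so the second estimate follows.
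\end{proof}

\subsection{Compactness for bounded energy}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Set $R^h=R_k$ on $[hk,h(k+1))$ if $Z_k$ is good, and $R^h=\Id$ on the rest of $(0,L)$. The jump of $R^h$ at $hk$ is at most $C\gamma_k$ if $U_k$ is good. If $U_k$ is a cell which is not good, the jump is at most $C\le C_\tau\eps_k$. There is at most one further jump, within distance $h$ of $L$. So $R^h$ is bounded in $BV$, and along a subsequence $R^h\to R$ in $L^1$ with $R\in BV((0,L);\SO(n))$. By \eqref{eq:rZ2},
\[
 \|\nabla_hy^h-R^h\|_{L^1(\Omega)}\le C_\tau h\sum_k\sqrt{\eps_k}+C_\tau h\le C_\tau\sqrt h .
\]
Since $\dd(\nabla_hy^h)\to0$ in $L^2$, we obtain $\nabla_hy^h\to R$ in $L^2$.

Next set $\bar y^h(t)=h\,r_k(t/h,0)$ on $[hk,h(k+1))$ if $Z_k$ is good, and $\bar y^h=0$ elsewhere. By \eqref{eq:Y} and \eqref{eq:rZ2}, $|y^h-\bar y^h|\le Ch$ outside a set of measure at most $C_\tau h$. Along a subsequence, the points $hk$ for which $U_k$ is not good accumulate only at a finite set. On a compact interval in $(0,L)$ that avoids this set, $\bar y^h$ has derivative $R^h\e_1$. By Lemma \ref{lem:overlap} its jumps there have total size at most $C_\tau h$. Thus $\bar y^h$ differs from a primitive of $R^h\e_1$ by $O(h)$. If $(y^h)$ is bounded in measure, the constants of integration are bounded, and the second assertion follows.
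\end{proof}

The limit $R$ does not depend on $\tau$, since it is the limit of $\nabla_hy^h$. The bounds on the jumps of $R^h$ also show that
\begin{equation}\label{eq:DR}
 |DR|\le C_\tau(m+\LL^1),\qquad R^h(t)\to R(t)\quad\text{at every regular }t .
\end{equation}
In a neighborhood of a regular point all cells are good for small $h$. In this neighborhood $|DR|\le C\big(\tau\LL^1+\tau^{-1}(m+\LL^1)\big)$. Only countably many points are not regular, so $|D^cR|\le Cm/\tau$. As $\tau<\sigma$ is arbitrary,
\begin{equation}\label{eq:noCantor}
 D^cR=0\quad\text{if }\sigma=\infty .
\end{equation}

\section{Limiting strain, energy estimates and $\Gamma$-convergence}\label{sec:Gamma}

We first identify the limiting strain when the inelastic part is controlled only in $L^1$. We then estimate the energy of a single good cell and of a hinge. Finally we prove the two parts of Theorem \ref{thm:main} and the corollaries.

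\subsection{Concentrations and the limiting strain}

For $X\in\Sym$ with smallest eigenvalue $\lambda_{\min}(X)$ let
\[
 H_0(X)=\big(\tr X-2\lambda_{\min}(X)\big)_+=\max_{|\xi|=1}\big((\Id-2\xi\otimes\xi):X\big)_+ .
\]
This function is convex, positively $1$-homogeneous and bounded by $|\cdot|_*$. The eigenvalues of $a\odot b$ are $\frac12(a\cdot b\pm|a||b|)$ and, if $n>2$, zero. Hence $H_0=|\cdot|_*$ on $\Lambda$. An orthogonal matrix with determinant $-1$ has trace at most $n-2$. Applying this to $(\Id-2\xi\otimes\xi)R$ gives
\begin{equation}\label{eq:Householder}
 H_0\big(\sym(R-\Id)\big)=0\quad\text{for all }R\in\SO(n).
\end{equation}

The following proposition is the variant of the Vanishing Mass Theorem \cite{GR} mentioned in the introduction. Convex functions like $H_0$ appear as barriers in \cite{GR}, and the use of ellipticity away from $\Lambda$ follows \cite{DPR}.

\begin{proposition}\label{prop:conc}
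Let $U\subset\R^n$ be bounded and open. Let $u_j\in C^\infty(U;\R^n)$ satisfy $u_j\to u$ in $L^1$ and $\|Eu_j\|_{L^1}\le C$, and let $Y_j\subset U$ satisfy $|Y_j|\to0$. If
\[
 |Eu_j|_*\mathbf 1_{U\setminus Y_j}+H_0(Eu_j)\mathbf 1_{Y_j}\weaklystar\mu ,
\]
then $\mu\ge|Eu|_*$.
\end{proposition}

\begin{proof}
As $Eu_j$ is bounded in $L^1$, it suffices to prove this with $H=(1-\kappa)H_0+\kappa|\cdot|_*$ in place of $H_0$, for every $\kappa\in(0,1)$. Write $\mu[u,Y]=|Eu|_*\mathbf 1_{Y^c}+H(Eu)\mathbf 1_Y$. Fix $\vartheta\in(0,1)$ and $P\in\Sym$ with $|P|_{\rm op}\le1-\vartheta$, and set
\[
 N(X)=P:X+\vartheta|X|\le|X|_* .
\]
By duality it is enough to show that $\mu\ge N(Eu)$.

Let $B$ be the unit ball. Let $\mathcal C$ be the set of pairs $(G,t)\in\Sym\times\R$ for which there are smooth $u_j\to Gx$ in $L^1(B)$ and sets $Y_j$ with $|Y_j|\to0$ and $\limsup_j\mu[u_j,Y_j](B)\le t|B|$. This is a cone, and it is closed by a diagonal argument. By lower semicontinuity, $t\ge H(G)\ge\kappa|G|_*$ on $\mathcal C$. Therefore
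\[
 c=\min\{t:(G,t)\in\mathcal C,\ N(G)=1\}
\]
exists and is positive.

\emph{Step 1. For every sequence as in the statement, $\mu\ge\min\{c,1\}N(Eu)$.} We have $\mu\ge H(Eu)$ by lower semicontinuity, and $H(E^su)=|E^su|_*$ by Theorem \ref{thm:BD}(iii). This settles the singular part. At a.e.\ point $x_0$ we blow up, using Theorem \ref{thm:BD}(ii), and subtract infinitesimal rigid motions. A diagonal sequence shows that $(\sym\nabla u(x_0),\frac{d\mu}{d\LL^n}(x_0))\in\mathcal C$. This settles the absolutely continuous part.

It remains to exclude $c<1$, which we assume from now on.

\emph{Step 2. For $M,\eta>0$ there is $\theta>0$ such that
\begin{equation}\label{eq:uniform}
 \mu[u,Y](\varphi)\ge cN\big(Eu(\varphi)\big)-\eta
\end{equation}
whenever $u\in C^\infty(B;\R^n)$, $\|Eu\|_{L^1(B)}\le M$, $|Y|\le\theta$, and $\varphi\ge0$ vanishes outside $B$ with $\Lip\varphi\le M$.} Otherwise there is a sequence of counterexamples with $|Y_j|\to0$. By Theorem \ref{thm:BD}(i) and the Arzel\`a-Ascoli theorem we may assume that $u_j$ converges in $L^1$ and $\varphi_j$ converges uniformly. Step 1 and Jensen's inequality then give a contradiction.

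\emph{Step 3. An extremal sequence has almost constant direction.} Choose $(G,c)\in\mathcal C$ with $N(G)=1$, and a corresponding sequence $(u_j,Y_j)$. Then $G\notin\Lambda$, since otherwise $c\ge H(G)=|G|_*\ge1$. Let $\hat G=G/|G|$, let $\Pi$ be the orthogonal projection of $\Sym$ onto $\hat G^\perp$, and let
\[
 q(X)=|X|-\hat G:X\ge0,\qquad N_0(X)=(P+\vartheta\hat G):X .
\]
Thus $N=N_0+\vartheta q$ and $N_0(G)=1$. Since $|\Pi X|^2\le2|X|q(X)$,
\begin{equation}\label{eq:Young}
 |\Pi X|\le s|X|+q(X)/s\quad\text{for all }s>0 .
\end{equation}
By Step 1 and extremality, $\mu[u_j,Y_j]\weaklystar c\LL^n$ in $B$. Hence the defect
\[
 d_j=\mu[u_j,Y_j]-cN_0(Eu_j)
\]
converges weakly* to $0$. Note that $|d_j|\le C|Eu_j|$.

Fix $\chi\in C_c^\infty(B;[0,1])$ and a large $M$. Let $O_j\subset\R^n$ be the open set on which the maximal function of $|Eu_j|\mathbf 1_B$ exceeds $M$, so that $|O_j|\le C/M$. Take a Whitney cover of $O_j$ by balls $B_i=B(x_i,\rho_i)$ of bounded overlap with $2B_i\subset O_j$. Take $\varphi_i\in C_c^\infty(B_i;[0,1])$ with $\sum_i\varphi_i=\mathbf 1_{O_j}$ and $|\nabla\varphi_i|\le C/\rho_i$. We keep only the balls that meet the support of $\chi$. For large $M$ they lie in $B$ and satisfy $\rho_i\Lip\chi\le1$. A fixed multiple of $B_i$ meets the complement of $O_j$, so $\int_{B_i}|Eu_j|\le CM\rho_i^n$. Define
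\[
 a_i=\sup\big\{|\Pi Eu_j(\zeta\chi\varphi_i)|:0\le\zeta\le1,\ \Lip\zeta\le1/\rho_i\big\}.
\]
We claim that
\begin{equation}\label{eq:small}
 \Theta_j:=\int_{B\setminus O_j}\chi|\Pi Eu_j|\,dx+\sum_ia_i\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}

Let $\eta>0$, and take $\theta$ from Step 2 for the bound $CM$. Suppose that $|Y_j\cap B_i|\le\theta\rho_i^n$. After rescaling, \eqref{eq:uniform} gives
\[
 d_j(\zeta\chi\varphi_i)\ge c\vartheta\,q\big(Eu_j(\zeta\chi\varphi_i)\big)-\eta\rho_i^n,\qquad d_j\big((1-\zeta)\chi\varphi_i\big)\ge-\eta\rho_i^n .
\]
Adding these inequalities and using \eqref{eq:Young}, we find
\[
 a_i\le s\,|Eu_j|(\chi\varphi_i)+(c\vartheta s)^{-1}\big(d_j(\chi\varphi_i)+2\eta\rho_i^n\big).
\]
Outside $O_j\cup Y_j$ we have $d_j\ge c\vartheta q(Eu_j)$ pointwise, and so $|\Pi Eu_j|\le s|Eu_j|+(c\vartheta s)^{-1}d_j$ there. The remaining balls and the set $Y_j\setminus O_j$ carry an $|Eu_j|$-mass of at most $CM(1+\theta^{-1})|Y_j|$, which tends to $0$. Summing up,
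\[
 \Theta_j\le Cs+(c\vartheta s)^{-1}\big(d_j(\chi)+C\eta\big)+o(1).
\]
Letting $j\to\infty$, then $\eta\to0$ and then $s\to0$ proves \eqref{eq:small}.

\emph{Step 4. Conclusion.} Since $G\notin\Lambda$, Theorem \ref{thm:BD}(iv) applies to $\Pi$. For $v_j=\chi(u_j-Gx)$ it gives
\[
 \nabla v_j=\mathcal T(\chi\Pi Eu_j)+\mathcal T\big(\Pi(\nabla\chi\odot(u_j-Gx))\big).
\]
The last term tends to $0$ in measure. Let $b_i$ be the function $\chi\varphi_i\Pi Eu_j$ on $B_i$ minus its mean value over $B_i$, extended by zero. Then
\[
 \chi\Pi Eu_j=b_0+\sum_{i\ge1}b_i\quad\text{in }L^2,\qquad\|b_0\|_{L^1}\le\Theta_j ,
\]
where $b_0$ collects the mean values and the part outside $O_j$. For $i\geq1$ the function $b_i$ has mean zero, so the definition of $a_i$ gives $|\int\zeta b_i|\le C\rho_ia_i\Lip(\zeta|_{B_i})$ for every Lipschitz $\zeta$. Therefore
\[
 |\mathcal Tb_i(x)|\le C\rho_ia_i|x-x_i|^{-n-1}\quad\text{for }x\notin2B_i,
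\]
and $\sum_{i\ge1}\|\mathcal Tb_i\|_{L^1(\R^n\setminus O_j)}\le C\Theta_j$. With the weak type estimate for $b_0$ we obtain
\[
 |\{|\mathcal T(\chi\Pi Eu_j)|>t\}|\le C/M+C\Theta_j/t\quad\text{for all }t>0 .
\]
Since $M$ and $\chi$ are arbitrary, \eqref{eq:small} shows that $\nabla u_j\to G$ in measure on $B$. By Fatou's lemma,
\[
 c|B|\ge\liminf_{j\to\infty}\int_{B\setminus Y_j}|Eu_j|_*\,dx\ge|G|_*|B|\ge|B| .
\]
This contradicts $c<1$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $U$ be bounded and open, and let $\eps_j\searrow0$. Let $u_j\in BV(U;\R^n)$ satisfy $u_j\to u$ in $L^1$ and $|Eu_j|(U)\le C$. Suppose that, as measures,
\[
 \Id+\eps_jDu_j=F_j(\Id+\eps_je_j)+\eps_jp_j ,
\]
where $F_j:U\to\SO(n)$ is measurable, $e_j\weakly e$ in $L^2(U;\Sym)$ and $|p_j|_*\weaklystar\nu$. Then $|Eu-e|_*\le\nu$.
\end{proposition}

\begin{proof}
We work on a ball compactly contained in $U$. We mollify $u_j$ at a scale so small that mollification changes $F_j(\Id+\eps_je_j)$ by $o(\eps_j)$ in $L^1$, and we absorb this change into $p_j$. This does not increase $\nu$. So we may assume that $u_j$ is smooth and $p_j\in L^1$.

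Theorem \ref{thm:BD}(iv), with $\Pi$ the identity and a cut-off function, shows that $\nabla u_j$ is bounded in weak $L^1$. The same is then true of $\eps_j^{-1}(F_j-\Id)=\nabla u_j-F_je_j-p_j$. Hence $Y_j=\{|F_j-\Id|>\eps_j^{3/4}\}$ satisfies $|Y_j|\to0$. We have
\[
 Eu_j=\eps_j^{-1}\sym(F_j-\Id)+\sym(F_je_j)+\sym p_j ,
\]
and $\sym(F_j-\Id)=-\frac12(F_j-\Id)^T(F_j-\Id)$. Using \eqref{eq:Householder} on $Y_j$, we obtain
\begin{align*}
 |Eu_j-e_j|_*&\le|p_j|_*+C\sqrt{\eps_j}\,(1+|e_j|)&&\text{outside }Y_j,\\
 H_0(Eu_j)&\le|p_j|_*+C|e_j|&&\text{on }Y_j .
\end{align*}

Let $P$ be symmetric and orthogonal, and let $T>0$. The inequality $|X|_*\le\frac{nT}2+\frac{|X|^2}{2T}$ gives
\[
 |e_j+TP|_*\le nT+P:e_j+\frac{|e_j|^2}{2T}.
\]
We may assume that $|e_j|^2\weaklystar\nu'$. Since $\int_{Y_j}(1+|e_j|)\to0$, Proposition \ref{prop:conc} applied to $u_j+TPx$ yields
\[
 P:Eu+nT\le|Eu+TP|_*\le nT+P:e+\nu+\frac{\nu'}{2T}.
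\]
Letting $T\to\infty$ gives $P:(Eu-e)\le\nu$. For symmetric $X$, the norm $|X|_*$ is the supremum of $P:X$ over a countable dense set of such $P$. This proves the claim.
\end{proof}

\subsection{Estimates on a single cell}

Let $0<\tau<\infty$. We call $\Sigma\in L^\infty(S;\Sym)$ an \emph{admissible stress} if $|\Sigma|_{\rm op}\le\tau$ a.e.\ and $\int_S\Sigma:G\,dx'=0$ for all $G\in\mathcal G(0)$. Testing with $a=1$, $\phi=0$ and with $a=0$, $\phi=x_l\e_1$, $l\ge2$, shows that $\int_S\Sigma\e_1\,dx'=0$. With $\Q^*(X)=\sup_{e\in\Sym}\{X:e-\frac12\Q(e)\}$ we set
\[
 M_\Sigma(A)=\int_S\Sigma\e_1\cdot Ax'\,dx'\quad(A\in\R^{n\times n}),\qquad K_\Sigma=\int_S\Q^*(\Sigma)\,dx' .
\]

\begin{lemma}\label{lem:dual}
\begin{itemize}
\item[(i)] There is a countable set of admissible stresses over which $f_\tau=\sup_\Sigma(M_\Sigma-K_\Sigma)$ on skew matrices.
\item[(ii)] $f_\tau\nearrow f$ as $\tau\nearrow\sigma$. If $\sigma<\infty$, the same holds for the recession functions.
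\item[(iii)] Let $U=(-1,1)\times S$ and $\varphi(x)=1-|x_1|$. For $u\in BD(U)$, $e\in L^2(U;\Sym)$ and admissible $\Sigma$,
\[
 -\int_U\partial_1\varphi\;\Sigma\e_1\cdot u\,dx\le\int_U\varphi\,\Sigma:e\,dx+\tau\int_U\varphi\,d|Eu-e|_* .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functional $\int_SV_\tau$ is convex and continuous on $L^1(S;\Sym)$. The conjugate of $V_\tau$ equals $\Q^*$ on $\{|\cdot|_{\rm op}\le\tau\}$ and $\infty$ elsewhere. By Fenchel's duality theorem, $f_\tau(A)$ is the maximum of $M_\Sigma(A)-K_\Sigma$ over all admissible $\Sigma$. The linear forms $M_\Sigma$ are uniformly bounded, so it suffices to take maximizers for a countable dense set of matrices $A$.

(ii) If $\sigma<\infty$, then $\frac\tau\sigma f\le f_\tau\le f$. Let $\sigma=\infty$. Choose $G_\tau\in\mathcal G(A)$, with data $a_\tau$ and $\phi_\tau$, and fields $e_\tau$ that are optimal for $f_\tau(A)$ up to $1/\tau$. Along a subsequence, $e_\tau\weakly e$ in $L^2$ and $\sym G_\tau-e_\tau\to0$ in $L^1$. It follows that $a_\tau$ and the gradient of the first component of $\phi_\tau$ are bounded in $L^1$, and so is the symmetric gradient of its other components. Subtracting constants and infinitesimal rigid motions of $S$, we may assume that $a_\tau\to a$ and $\phi_\tau\to\phi$ in $L^1$. Then $e=\sym(Ax'+a\e_1\mid\nabla'\phi)$, and $\phi\in W^{1,2}$ by Korn's inequality. By density and lower semicontinuity, $f_\infty(A)\le\int_S\frac12\Q(e)\le\lim_\tau f_\tau(A)$.

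(iii) If $u\in C^\infty(\overline U;\R^n)$, then $\int_S\Sigma:(0\mid\nabla'u)\,dx'=0$ for each $x_1$. So the left hand side equals $\int_U\varphi\,\Sigma:Eu$, and the inequality follows. For general $u$ we localize by a partition of unity, translate the pieces across the Lipschitz boundary and mollify. This gives $u_l\in C^\infty(\overline U;\R^n)$ and fields $e_l$ with $u_l\to u$ and $e_l\to e$ in $L^1$, and with $\limsup_l\int\varphi|Eu_l-e_l|_*\le\int\varphi\,d|Eu-e|_*$. We may then pass to the limit.
\end{proof}

We return to the setting of Section \ref{sec:compact}, with $\tau<\sigma$, and fix an admissible $\Sigma$. For a good cell $Z_k$ let
\[
 \xi_k=\int_{Z_k}\Sigma\e_1\cdot R_k^T(\tilde w_k-r_k)\,dx .
\]
By \eqref{eq:rZ}, $|\xi_k|\le C_\tau\eps(Z_k)$. Let $\varphi_k(x)=(1-|x_1-k|)_+$.

\begin{lemma}\label{lem:cell}
For every $\eta>0$ there is $\bar\eps\in(0,\eps_*]$ such that $\eps_k\le\bar\eps$ implies
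\[
 m^h(\varphi_k)+hK_\Sigma\ge M_\Sigma\big(R_{k-1}^T(R_k-R_{k-1})\big)+\xi_k-\xi_{k-1}-\eta\,\eps_k .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence of cells with $\eps:=\eps_k\to0$. Since $h\le\eps$, also $h\to0$. We translate so that $k=0$, write $U=U_0$, $\varphi=\varphi_0$ and $\tilde w=\tilde w_U$, and compose with a rigid motion so that $r_U(x)=x$.

By \eqref{eq:rZ}, $u_\eps=(\tilde w-x)/\eps$ is bounded in $BD(U)$, and we may assume that $u_\eps\to u$ in $L^1$. By Lemma \ref{lem:overlap} we may also assume that $(r_i-x)/\eps\to A_ix+b_i$ for $i=-1,0$, and then
\[
 \eps^{-1}R_i^T(\tilde w_i-r_i)\to u-A_ix-b_i\quad\text{in }L^1(Z_i).
\]
As $\int_S\Sigma\e_1=0$, it follows that $\xi_i/\eps\to\int_{Z_i}\Sigma\e_1\cdot u-M_\Sigma(A_i)$. Consequently
\begin{equation}\label{eq:rhs}
 \frac1\eps\Big(M_\Sigma\big(R_{-1}^T(R_0-R_{-1})\big)+\xi_0-\xi_{-1}\Big)\to-\int_U\partial_1\varphi\;\Sigma\e_1\cdot u\,dx .
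\end{equation}

Let $Y'=Y_U\cup\{\dd(\nabla w)>\eps^{1/4}\}$. By \eqref{eq:cellenergy} and \eqref{eq:Y}, $|Y'|=o(\eps)$ and $\int_{Y'}\dd(\nabla\tilde w)=o(\eps)$. Outside $Y'$ we use the polar decomposition $\nabla\tilde w=\nabla w=F_\eps(\Id+\eps e_\eps)$, so that $\eps|e_\eps|=\dd(\nabla w)$. On $Y'$ we put $F_\eps=\Id$ and $e_\eps=0$. Then
\[
 D\tilde w=F_\eps(\Id+\eps e_\eps)+\eps p_\eps,\qquad\|e_\eps\|_{L^2}^2\le Ch/\eps\le C ,
\]
and $p_\eps$ differs from $\eps^{-1}D^s\tilde w$ by $o(1)$ in $L^1$. By \eqref{eq:Y}, $\tau|D^s\tilde w|_*$ is bounded by the surface part of $m^h$. We may assume that $e_\eps\weakly e$ in $L^2$ and $|p_\eps|_*\weaklystar\nu$.

Outside $Y'$, Taylor expansion gives $W(\nabla w)\ge(1-o(1))\frac{\eps^2}2\Q(e_\eps)$ uniformly. Moreover, $\frac\eps h\int\Q(e_\eps)\le C$ and
\[
 \frac{\eps}{2h}\Q(e_\eps)+\frac h\eps\Q^*(\Sigma)\ge\Sigma:e_\eps .
\]
Using Proposition \ref{prop:lin} and Lemma \ref{lem:dual}(iii), we conclude that
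\[
 \liminf\frac{m^h(\varphi)+hK_\Sigma}{\eps}\ge\int_U\varphi\,\Sigma:e\,dx+\tau\int_U\varphi\,d\nu\ge-\int_U\partial_1\varphi\;\Sigma\e_1\cdot u\,dx .
\]
Together with \eqref{eq:rhs}, this contradicts the choice of the sequence.
\end{proof}

\subsection{Hinges in the case of infinite strength}

We stay in the setting of Section \ref{sec:compact}. The next lemma shows that a part of the rod of length $O(h)$, whose end cells have little energy, costs almost as much as a transition.

\begin{lemma}\label{lem:window}
Let $\sigma=\infty$ and fix $\tau$. There is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$ such that the following holds for all small $\eps>0$ and all integers $T\ge2$. Suppose that, along a subsequence $h\to0$, the windows $X^h=(k,k+T)\times S$ with $k=k(h)$ satisfy
\[
 \eps(Z_k)\le\eps,\qquad\eps(Z_{k+T-1})\le\eps,\qquad R_k^TR_{k+T-1}\to\bar R .
\]
Then there is $\hat R\in\SO(n)$ with $|\hat R-\bar R|\le\omega(\eps)$ and $\psi_0(\hat R)\le\liminf_hm^h(X^h)+\omega(\eps)$.
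\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit. We normalize so that $k=0$ and $r_0(x)=x$, and write $X=X^h$, $Z^-=Z_0$ and $Z^+=Z_{T-1}$. Note that $\dd(\nabla w)\to0$ in $L^2(X)$.

\emph{Step 1. Reduction to bounded maps.} Choose $s_1$ with $(1+\eps)g_0(s_1)\ge\sup g_0$, and let $J^1=\{x\in J_w:|[w]|>s_1\}$. The coarea formula gives
\[
 \int_0^\infty\HH\big(X\cap\partial^*\{|w|>t\}\setminus J^1\big)\,dt\le\int_X|\nabla w|+\int_{X\cap J_w\setminus J^1}|[w]|\,d\HH\le C(T,s_1).
\]
So for a large $K$, independent of $h$, there is $t=t_h\in(K,2K)$ for which $\{|w|>t\}$ has finite perimeter and the integrand is at most $\eps$. By \eqref{eq:rZ2} we can also arrange that $|w|<t$ on $Z^-\setminus Y_0$, and that $|w|-t$ has constant sign on $Z^+\setminus Y_{T-1}$. Indeed, this excludes only a set of values $t$ of bounded length.

Let $\hat w=w$ on $\{|w|\le t\}$ and $\hat w(x)=R_{T-1}x$ elsewhere. For large $K$ we have $|\hat w|\le2K$, and clearly $\dd(\nabla\hat w)\le\dd(\nabla w)$. For small $h$ we have $g_h(4K)\le(1+2\eps)g_h(s_1)$. Hence $\nu^h=g_h(|[\hat w]|)\HH\lfloor J_{\hat w}$ satisfies
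\begin{equation}\label{eq:nuh}
 \nu^h(D)\le(1+2\eps)m^h(D)+\beta\eps\quad\text{for all Borel sets }D\subset X .
\end{equation}
The maps $\hat w$ are bounded in $BV(X)$. Along a subsequence, $\hat w\to v$ in $L^1$ and $\nu^h\weaklystar\nu$. By \eqref{eq:Y} and \eqref{eq:rZ} there are rigid motions $r^\pm$, with gradients $\Id$ for $r^-$ and $\bar R$ for $r^+$, such that
\begin{equation}\label{eq:ends}
 \int_{Z^\pm}\min\{|v-r^\pm|,1\}\,dx\le C_\tau\eps,\qquad\nu(Z^\pm)\le C\eps .
\end{equation}

\emph{Step 2. We have $v\in SBV(X;\R^n)$ and $g_0(|[v]|)\HH\lfloor J_v\le\nu$.} We test with scalar functions, as in \cite{Ambrosio}. For $\tau'>0$, the function $\varrho(p,q)=\min\{\tau'|p-q|,g_0(|p-q|)\}$ is a metric on $\R^n$. Let $\zeta:\R^n\to\R$ be $1$-Lipschitz with respect to $\varrho$. By \eqref{eq:g1},
\[
 |D\zeta(\hat w)|\le\tau'|\nabla\hat w|+(1+o(1))\nu^h .
\]
In the limit, $|D\zeta(v)|\le\tau'\sqrt n\,\LL^n+\nu$, and so $|D^s\zeta(v)|\le\nu$.

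Taking $\zeta=\varrho(\cdot,q)$ with $q\in\mathbb Q^n$ gives $\varrho(v^+,v^-)\HH\lfloor J_v\le\nu$. By \eqref{eq:g2} we may also take $\zeta(p)=\frac12\tau's_{\tau'}\sin(2p_l/s_{\tau'})$, and the same function with the cosine. This gives $\tau'|D^cv_l|\le2\nu$ for each component $v_l$. Now let $\tau'\to\infty$.

\emph{Step 3. We have $\nabla v\in\SO(n)$ a.e.} At a.e.\ $x_0$, the map $v$ is differentiable in the $L^1$ sense and $\nu(\overline{B(x_0,\rho)})\le C_0\rho^n$ for small $\rho$, with $C_0$ depending on $x_0$. Let $\tau'$ be large and let $\rho\le s_{\tau'}$ be small. By \eqref{eq:g2}, the maps $z(x)=\rho^{-1}(\hat w(x_0+\rho x)-v(x_0))$ on the unit ball $B$ satisfy
\[
 \limsup_{h\to0}\Big(\int_B\dd(\nabla z)\,dx+\int_{J_z}\min\{|[z]|,1\}\,d\HH\Big)\le\frac{C_0}{\tau'} .
\]
By Lemma \ref{lem:trunc} with $\lambda=1$ and Lemma \ref{lem:rig}, for small $h$ there is a rigid motion $r$ with $\int_B\min\{|z-r|,1\}\le CC_0/\tau'$. Letting $h\to0$, $\rho\to0$ and $\tau'\to\infty$, we see that $x\mapsto\nabla v(x_0)x$ is a limit in measure of rigid motions. Hence $\nabla v(x_0)\in\SO(n)$.

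\emph{Step 4. Rigid ends.} We claim that there are rigid motions $\hat r^\pm$ with
\[
 |\nabla\hat r^\pm-\nabla r^\pm|\le C_\tau\eps,\qquad\int_{Z^\pm}g_0(|v-\hat r^\pm|)\,dx\le\omega_1(\eps),
\]
where $\omega_1$ is independent of $T$ and $\omega_1(\eps)\to0$ as $\eps\to0$. If $g_0(0+)=0$, take $\hat r^\pm=r^\pm$. By \eqref{eq:ends} the integral is then at most $g_0(\sqrt\eps)+C_\tau\sqrt\eps$. If $g_0(0+)>0$, then $\HH(J_v\cap Z^\pm)\le C\eps$ by Step 2. By Theorem \ref{thm:CGP} and the relative isoperimetric inequality, $v$ agrees with a single rigid motion $\hat r^\pm$ on all of $Z^\pm$ except a set of measure $C\eps$. The claim follows from \eqref{eq:ends}.

By Fubini's theorem there are cross sections of $Z^-$ and $Z^+$ on which the integrals of $g_0(|v-\hat r^\pm|)$ are at most $\omega_1(\eps)$. Keep $v$ between these sections, and replace it by $\hat r^-$ and $\hat r^+$ on the two half cylinders outside. After composition with $(\hat r^-)^{-1}$ this is a transition with rotation $\hat R=(\nabla\hat r^-)^T\nabla\hat r^+$. Its energy is at most $\nu(X)+2\omega_1(\eps)$. The lemma now follows from \eqref{eq:nuh} and the energy bound.
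\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $I^h(y^h)$ converges to a finite limit and that we are in the setting of Section \ref{sec:compact}. Then $(y,R)\in\mathcal A$ by Theorem \ref{thm:compact}. The four terms of $I^0$ are carried by mutually singular measures, so it suffices to bound the corresponding parts of $m$ separately. For regular points $a<b$ we write $k_a=\lfloor a/h\rfloor$ and $k_b=\lfloor b/h\rfloor$. Cells at bounded distance from $Z_{k_a}$ or $Z_{k_b}$ satisfy $\eps(Z)\to0$. By \eqref{eq:DR}, $R_{k_a}\to R(a)$ and $R_{k_b}\to R(b)$.

\emph{Step 1. The diffuse part.} Fix $\tau<\sigma$, an admissible stress $\Sigma$, $\eta>0$ and a regular point $t_0$. Let $I=(a,b)$ be an interval centered at $t_0$ with regular end points, and let $\ell=m(I)+|I|$. If $I$ is short and $h$ is small, Lemma \ref{lem:cell} applies to all $k$ with $k_a<k\le k_b$. We sum over these $k$. The terms $\xi_k$ telescope, and $\xi_{k_a},\xi_{k_b}\to0$. Furthermore, Lemma \ref{lem:overlap} gives
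\[
 \sum_k|R_k-R_{k-1}|+\max_k|R_{k-1}-R(t_0)|\le C_\tau\ell+o(1).
\]
In the limit $h\to0$ we obtain
\[
 m(I)+K_\Sigma|I|\ge M_\Sigma\big(R(t_0)^TDR(I)\big)-C\eta\ell-C_\tau\ell^2 .
\]
Divide by $\ell$, shrink $I$ to $t_0$, and let $\eta\to0$. By \eqref{eq:DR} and the Besicovitch differentiation theorem,
\[
 \frac{dm}{d\LL^1}\ge M_\Sigma(R^TR')-K_\Sigma\quad\LL^1\text{-a.e.},\qquad
 \frac{dm}{d|D^cR|}\ge M_\Sigma\Big(R^T\frac{dD^cR}{d|D^cR|}\Big)\quad|D^cR|\text{-a.e.}
\]
Both arguments of $M_\Sigma$ are skew, by the chain rule for $R^TR=\Id$. Take the supremum over the countable set of Lemma \ref{lem:dual}(i). The right hand sides become $f_\tau$ and its recession function. Letting $\tau\nearrow\sigma$, Lemma \ref{lem:dual}(ii) and \eqref{eq:noCantor} give the first two terms of $I^0$.

\emph{Step 2. Complete cracks.} Let $t_0\in J_y$ and $j=|y(t_0+)-y(t_0-)|$. Along a subsequence, $y^h(t,\cdot)\to y(t)$ in measure on $S$ for a.e.\ $t$. Take such points $a<t_0<b$ so close to $t_0$ that $|y(b)-y(a)|-(b-a)>j/2$. Recall that $|\partial_1y^h|\to1$ in $L^1$. Hence, for all $x'\in S$ outside a set of measure $o(1)$, the sizes of the jumps of $y^h(\cdot,x')$ in $(a,b)$ add up to at least $j/2$. By slicing and the subadditivity of $g$,
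\[
 m^h\big((a/h,b/h)\times S\big)\ge(1-o(1))\,g\Big(\frac{j}{2\delta_h}\Big)\to\beta .
\]
Shrinking $(a,b)$ to $t_0$ gives $m(\{t_0\})\ge\beta$.

It remains to show for $t_0\in J_R$ that
\begin{equation}\label{eq:hinge}
 m(\{t_0\})\ge\psi\big(R(t_0-)^TR(t_0+)\big).
\end{equation}
Let $a<t_0<b$ be regular.

\emph{Step 3. Hinges for $\sigma<\infty$.} Fix any $\tau<\sigma$. By \eqref{eq:Y} and \eqref{eq:rZ}, $\int_{Z_k}g_0(|w-r_k|)\to0$ for $k=k_a$ and $k=k_b$. So we can cut the rod at a cross section of each of these cells, and continue $w$ outside by $r_{k_a}$ and $r_{k_b}$, at a cost $o(1)$.

Between the two sections we add the map $z$ of Lemma \ref{lem:saw}, with $\eta=h$ and with $P$ chosen so that $\nabla w+P$ is a rotation nearest to $\nabla w$. The volume of this region is at most $C(b-a)/h$ and $\int\dd^2(\nabla w)\le Ch$. Hence $\int|P|_*\le C\sqrt{b-a}$. Up to rigid motions, the resulting map is a transition with rotation $R_{k_a}^TR_{k_b}$. Since $g_0$ is subadditive, $g_0(s)\le\sigma s$ and $g_0\le(1+o(1))g_h$, we obtain
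\[
 \psi\big(R(a)^TR(b)\big)\le m([a,b])+C\sqrt{b-a} .
\]
Now \eqref{eq:hinge} follows from the lower semicontinuity of $\psi$.

\emph{Step 4. Hinges for $\sigma=\infty$.} Fix $\tau$ and a small $\eps<\eps_*$. Among the indices $k_a<k\le k_b$, consider the maximal runs $\{k_1,\dots,k_2\}$ of consecutive indices with $\eps_k>\eps$. Keep those runs which contain an index with $\eps_k>\eps_*$. There are at most $C_\tau$ of them, each has at most $C/\eps$ elements, and for small $h$ none contains $k_a+1$ or $k_b$.

The windows $(k_1-1,k_2+1)\times S$ of these runs are pairwise disjoint. Their end cells lie in $U_{k_1-1}$ and $U_{k_2+1}$, and therefore satisfy $\eps(Z)\le\eps$. Along a subsequence the number of the windows and their lengths are constant, and the rotations $R_{k_1-1}^TR_{k_2}$ converge. Lemma \ref{lem:window} then yields rotations $\hat R_1,\dots,\hat R_l$, one for each window, which we number from left to right.

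For every index $k$ outside the selected runs the cell $U_k$ is good. By Lemma \ref{lem:overlap}, the sum of $|R_{k-1}^TR_k-\Id|$ over these indices is at most $C(\tau(b-a)+1/\tau)+o(1)$. The matrix $R_{k_a}^TR_{k_b}$ is the ordered product of these factors and of the rotations of the windows. With \eqref{eq:psi} we conclude that $\hat R=\hat R_1\cdots\hat R_l$ satisfies
\begin{gather*}
 |\hat R-R(a)^TR(b)|\le C\big(\tau(b-a)+1/\tau\big)+C_\tau\omega(\eps),\\
 \psi_0(\hat R)\le m([a,b])+C_\tau\omega(\eps).
\end{gather*}
Let $\eps\to0$, then shrink $(a,b)$ to $t_0$, and finally let $\tau\to\infty$. By the definition of $\psi$ this gives \eqref{eq:hinge}.
\end{proof}

\subsection{Recovery sequences and consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $I^0(y,R)<\infty$ and $\eta>0$. We construct a sequence whose limit is within $C\eta$ of $(y,R)$ and whose limiting energy is at most $I^0(y,R)+C\eta$. The theorem then follows from a diagonal argument and part (i).

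\emph{Step 1. Simplifying the limit.} Choose nodes $0=t_0<\dots<t_l=L$, including all points of $J_y$, with the following properties. Each interval $I_i=(t_{i-1},t_i)$ satisfies $|DR|(I_i)\le2\eta$, and the jumps of $R$ inside these intervals have total size at most $\eta$. Let $A_i$ be the skew matrix defined by
\[
 |I_i|A_i=\int_{I_i}R^TR'\,dt+\int_{I_i}R^T\,dD^cR .
\]
By Jensen's inequality, $\sum_i|I_i|f(A_i)$ is at most the sum of the first two terms of $I^0(y,R)$. Moreover,
\[
 \sum_i\big|\exp(|I_i|A_i)-R(t_{i-1}+)^TR(t_i-)\big|\le C\sum_i|DR|(I_i)^2+C\eta\le C\eta .
\]
Choose $\theta_i\in C_c^\infty(I_i;[0,1])$ with $|A_i|\int_{I_i}(1-\theta_i)\le\eta/l$.

At an interior node let $\bar R_i=R(t_i-)^TR(t_i+)$. If $t_i\in J_y$, put $\hat R_i=\bar R_i$. Otherwise choose a transition $w_i$ with rotation $\hat R_i$ such that $|\hat R_i-\bar R_i|\le\eta/l$ and the energy of $w_i$ is at most $\psi(\bar R_i)+\eta/l$. Define $R_\eta$ by
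\[
 R_\eta(0+)=R(0+),\qquad R_\eta'=\theta_iR_\eta A_i\ \text{ on }I_i,\qquad R_\eta(t_i+)=R_\eta(t_i-)\hat R_i .
\]
Let $y_\eta$ have derivative $R_\eta\e_1$, and the same initial value and the same jumps as $y$. Multiplication by rotations is isometric, so the errors add up. Thus $\|R_\eta-R\|_{L^\infty}+\|y_\eta-y\|_{L^\infty}\le C\eta$.

\emph{Step 2. The ansatz.} Choose $G_i=(A_ix'+a_i\e_1\mid\nabla'\phi_i)\in\mathcal G(A_i)$ with $\int_SV_\sigma(G_i)\le f(A_i)+\eta$. On $I_i\times S$ set
\[
 y^h(x)=y_\eta(x_1)+hR_\eta(x_1)x'+ha_i\int_{t_{i-1}}^{x_1}\theta_iR_\eta\e_1\,dt+h^2\theta_i(x_1)R_\eta(x_1)\phi_i(x')+c_i^h ,
\]
with constants $c_i^h=O(h)$. Then
\[
 \nabla_hy^h=R_\eta(\Id+h\theta_iG_i)+O(h^2).
\]
The rescaled map $w(x)=h^{-1}y^h(hx_1,x')$ is a rigid motion on either side of each node, on a length of order $1/h$.

At a node in $J_y$ we leave the straight cut, which costs at most $\beta$. Near any other interior node we replace $w$ by a translate of $w_i$, composed with the rigid motion on the left. On the right this has gradient $R_\eta(t_i+)$, so it matches the ansatz if the constants $c_i^h=O(h)$ are chosen successively. The inserted piece has no elastic energy. Since $g_h\le Cg_0$, its surface energy converges to the energy of $w_i$ by dominated convergence.

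If $\sigma=\infty$, Taylor expansion shows that the elastic energy converges to
\[
 \sum_i\int_{I_i}\theta_i^2\,dt\int_S\tfrac12\Q(G_i)\,dx'\le\sum_i|I_i|\big(f(A_i)+\eta\big).
\]

\emph{Step 3. Microcracks for $\sigma<\infty$.} Let $e_i(x')$ be the minimizer in the definition of $V_\sigma(G_i(x'))$, which is a bounded function of $x'$. Define $P$ on $(0,L/h)\times S$ by
\[
 \nabla w+P=R_\eta\big(\Id+h\theta_i(e_i+\skw G_i)\big)\quad\text{where }\theta_i(hx_1)\ne0 ,
\]
with $R_\eta$ and $\theta_i$ evaluated at $hx_1$, and by $P=0$ elsewhere. Then $P=h\theta_iR_\eta(e_i-\sym G_i)+O(h^2)$. We add to $w$ the map $z$ given by Lemma \ref{lem:saw} with error $h$. Recall that $g_h$ is subadditive and $g_h(s)\le(1+o(1))\sigma s$. So the elastic energy of $w+z$ and the additional surface energy together are at most
\[
 \sum_i|I_i|\int_S\Big(\tfrac12\Q(e_i)+\sigma|\sym G_i-e_i|_*\Big)dx'+o(1)\le\sum_i|I_i|\big(f(A_i)+\eta\big)+o(1).
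\]

In both cases the resulting deformations satisfy $y^h\to y_\eta$ in $L^1$, $\nabla_hy^h\to R_\eta$ in $L^2$ and $\limsup_hI^h(y^h)\le I^0(y,R)+C\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Griffith}]
If $\delta=0$, then $\sigma=\infty$ and $g_0=\beta$ on $(0,\infty)$. Let $w$ be a transition of finite energy with rotation $R\ne\Id$, and apply Theorem \ref{thm:CGP} on a long subcylinder. Let $D$ be the union of the pieces on which $w$ is the identity. It contains the left end of the cylinder and, up to a null set, does not meet the right end. By slicing in the direction $\e_1$, the perimeter of $D$ in the cylinder is at least $|S|=1$. Hence $\HH(J_w)\ge1$. With \eqref{eq:psi} we get $\psi=\psi_0=\beta$ on $\SO(n)\setminus\{\Id\}$, which proves the first assertion. If $\delta>0$ and $g(0+)<\beta$, then $g_0(s)<\beta$ for small $s$, and the second assertion follows from \eqref{eq:psi}.
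\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
Here $G=((a-\kappa x_2)\e_1\mid\phi'(x_2))$, and we may minimize pointwise over $\phi'(x_2)\in\R^2$. We have $\Q(e)\ge\alpha e_{11}^2$ and $|X|_*\ge|X_{11}|$, and the free entries can be chosen to give equality in both. Therefore
\[
 \min_{\gamma\in\R^2}V_\sigma(s\e_1\mid\gamma)=\begin{cases}\frac\alpha2s^2&\text{if }|s|\le\sigma/\alpha,\\ \sigma|s|-\frac{\sigma^2}{2\alpha}&\text{if }|s|>\sigma/\alpha .\end{cases}
\]
This function is even and convex, so $a=0$ is optimal. Integration over $x_2\in(-\frac12,\frac12)$ with $s=\kappa x_2$ gives the formula for $f$. The last assertion follows from Corollary \ref{cor:Griffith}, since $J_R=J_{y'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Comparison with the undeformed rod shows that $I^h(y^h)+\|y^h\|_{L^1}\le C$, so Theorem \ref{thm:compact} applies. The potential term is lower semicontinuous under convergence in measure by Fatou's lemma, and it is continuous under convergence in $L^1$. The claim follows from Theorem \ref{thm:main}.
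\end{proof}

\end{document}
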